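\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathrm{\scriptscriptstyle T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rem}{\mathrm{rem}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Paired Test of Dense Partial Correlation Graphs\\ and Its Statistical and Computational Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Changes in brain connectivity are commonly tested by comparing two partial correlation matrices. Available tests estimate each network and so require both to be sparse. In this article, we assume only that the change is sparse. Suppose $s$ edges change, at most $d$ of them at any region, and $N$ is the number of subjects times the scan length. When $s+d^2\lesssim N$, we give a polynomial-time paired test that asymptotically controls the false discovery rate and finds every change above the optimal order $(\log p/N)^{1/2}$. It works even when the partial correlations being compared cannot be estimated consistently. We then show that $s\asymp N$ is a computational threshold and $s\asymp N^2$ a statistical one. Between the two, changes of constant size can be detected by exhaustive search but not by low-degree polynomials. Beyond $N^2$, no test can detect them. All statements about $s$ and $d$ hold up to logarithmic factors. Both barriers come from a Simpson's paradox for partial correlations, which cannot occur for differences of precision matrices.
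\end{abstract}

\noindent\textbf{Keywords:} Brain connectivity analysis; Differential network; Gaussian graphical model; Multiple testing; Partial correlation; Statistical--computational gap.

\section{Introduction}

A functional connectivity network records how the activities of $p$ brain regions depend on one another. Many studies scan the same subjects before and after a treatment or a disease conversion, and ask which connections have changed. The amplitude of the recorded signal varies across regions and sessions. The question is therefore posed for partial correlations, which do not depend on those amplitudes.

Ye, Xia and Li (2019) gave a test for this paired design, building on the independent-sample tests of Xia, Cai and Cai (2015), Liu (2017) and Xia and Li (2019). These procedures estimate each network by nodewise regression, and their theory rests on both networks being sparse. The paired test further requires that only $p^{o(1)}$ non-negligible edges stay unchanged, and its power was left as an open problem. Yet it is the change, rather than the network, that one expects to be sparse in the brain (Belilovsky, Varoquaux and Blaschko, 2016).

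Sparsity of the change alone has been exploited for a different parameter, the difference of the two precision matrices. Zhao, Cai and Li (2014) and Yuan and others (2017) estimated it directly; see Shojaie (2021) for a review. The accompanying tests place further conditions on the individual networks through an inverse Hessian (Kim, Liu and Kolar, 2021; Hellstern, Kim and Shojaie, 2026). Zhu and Bradic (2016) tested equality of two dense regression vectors, and Ma, Lu and Liu (2021) inferred sparse links between two dense blocks of one graph. None of this covers partial correlations. Rescaling the regions in one session leaves every partial correlation fixed, but can change every entry of a dense precision matrix. The unknown rescaling is a dense nuisance parameter of dimension $p$.

In this article, we determine how far sparsity of the change alone can go for partial correlations. We first construct a test that controls the false discovery rate (FDR) and has rate-optimal power for nearly $N$ changed edges. The networks may be dense, and the temporal and between-scan dependence need not have Kronecker form. We then show that the nuisance scales create two barriers. For $p\gg s^2$, and up to logarithmic factors, the picture is as follows.
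\begin{center}
\begin{tabular}{ll}
\hline
$s+d^2\ll N$ & edgewise inference at the optimal rate, in polynomial time\\
$N\ll s\ll N^2$ & constant changes are detectable, but not by low-degree polynomials\\
$s\gg N^2$ & constant changes can be undetectable by any test\\
\hline
\end{tabular}
\end{center}
The last two rows hold already for $d=1$. Thus a larger number of strong changes can be harder to detect than a smaller number. Lower bounds for change detection in sparse graphs were given by Gangrade, Nazer and Saligrama (2017), and computational gaps for sparse covariance matrices by Cai and Wu (2020). To our knowledge, the test and both thresholds above are new.

Section 2 develops the test. Section 3 gives its guarantees and the limits of the problem. The appendix contains the regularity conditions and all proofs. The article is theoretical and contains no numerical study.

\section{Paired test}

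\subsection{Problem formulation}

Subject $k=1,\ldots,n$ provides two $p\times q$ scans $X_k^{(1)}$ and $X_k^{(2)}$. The pairs are independent, identically distributed, centered and jointly normal. For $t=1,2$, put
\[
S_{t,k}=q^{-1}X_k^{(t)}X_k^{(t)\T},\quad \Sigma_t=\EE S_{t,k},\quad \Omega_t=\Sigma_t^{-1},\quad D_t=\diag(\Omega_t),\quad R_t=D_t^{-1/2}\Omega_tD_t^{-1/2}.
\]
Under the matrix normal model of Ye, Xia and Li (2019), $R_t=(\rho_{t,ij})$ is their spatial partial correlation matrix. We test their hypotheses,
\[
H_{0,ij}:\rho_{1,ij}=\rho_{2,ij},\qquad 1\le i<j\le p .
\]
Let $s\ge1$ bound the number of false hypotheses, and let $d\ge1$ bound the number of them at any one region. Write $N=nq$ and $L=\log(pN)$. A constant $\kappa$ bounds the spectrum of the data, as in condition (A1) of the appendix. It is the only input to the test besides the level.

Define the nuisance scales and the weighted change by
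\[
G=\diag(g_1,\ldots,g_p)=(D_2D_1^{-1})^{1/2},\qquad B=D_1^{1/2}(R_2-R_1)D_2^{1/2}.
\]
The matrix $B$ has zero diagonal, and the same support and signs as $R_2-R_1$. Direct substitution gives $B=G^{-1}\Omega_2-\Omega_1G$. Multiplying by $\Sigma_1$ on the left and $\Sigma_2$ on the right yields
\begin{equation}\label{identity}
\Sigma_1G^{-1}-G\Sigma_2-\Sigma_1B\Sigma_2=0 .
\end{equation}
When $G=I$, this is the estimating equation of Zhao, Cai and Li (2014). It involves no precision matrix.

\subsection{Test statistic}

The statistic is built in three steps. We use soft thresholding, $\mathrm{soft}(x,a)=\mathrm{sign}(x)(|x|-a)_+$, applied entrywise, and set
\[
J=\lceil\kappa^2\log N\rceil,\qquad \nu=L^2N^{-1/2},\qquad \tau=LN^{-1/2}.
\]

\emph{Step 1: weights.} Set aside $J$ batches of $\lfloor n/(LJ)\rfloor$ subjects each, and let $\hat\Sigma_t^{(l)}$ be the average of $S_{t,k}$ over batch $l$. For each region $i$, start from $u^0=0$ and iterate
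\[
u^{l+1}=u^l+\kappa^{-1}\,\mathrm{soft}\{e_i-\hat\Sigma_1^{(l)}u^l,\ (2l+2)\nu\},\qquad l=0,\ldots,J-1 .
\]
Call the result $u_i$, with coordinates $u_{i,a}$. Define $v_i$ in the same way from the second scan. These vectors need not be close to the columns of $\Omega_1$ and $\Omega_2$. As in Javanmard and Montanari (2014), we need only approximate inverses: $\Sigma_1u_i$ and $\Sigma_2v_i$ should be entrywise close to $e_i$.

\emph{Step 2: bias correction.} The remaining $n'$ subjects form the main sample; drop one if needed to make $n'$ even. Let $\hat\Sigma_t$ be the average of $S_{t,k}$ over this sample, and let $\hat\Sigma_t'$ and $\hat\Sigma_t''$ be the averages over its two halves. For a trial matrix $\tilde B$ and a positive diagonal matrix $\tilde G$, put
\[
\hat\cA(\tilde B)=\tfrac12(\hat\Sigma_1'\tilde B\hat\Sigma_2''+\hat\Sigma_1''\tilde B\hat\Sigma_2'),\qquad
\hat\cM(\tilde B,\tilde G)=\hat\Sigma_1\tilde G^{-1}-\tilde G\hat\Sigma_2-\hat\cA(\tilde B).
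\]
For $a,b>0$, the equation $a/g-bg=y$ has a unique positive root $g$. Given $\tilde B$ with zero diagonal, choose $\tilde G=\diag(\tilde g_a)$ so that $\hat\cM(\tilde B,\tilde G)$ has zero diagonal. For all $i,j$, compute
\[
H_{ij}=v_{j,i}/\tilde g_i-u_{i,j}\tilde g_j-\tilde B_{ij}-u_i^\T\hat\cM(\tilde B,\tilde G)v_j .
\]
Let $\hat g_i$ be the positive root of $v_{i,i}/g-u_{i,i}g=H_{ii}$, and define
\[
\Psi_{ij}(\tilde B)=v_{j,i}/\hat g_i-u_{i,j}\hat g_j-H_{ij}\quad(i\ne j),\qquad \Psi_{ii}(\tilde B)=0 .
\]
The first two terms of $\Psi_{ij}$ imitate $B=G^{-1}\Omega_2-\Omega_1G$. In a dense network they can have a bias of constant order, which $H_{ij}$ removes.

\emph{Step 3: iteration.} Let $\tau_l=\max(2^{-l}\kappa,\tau)$ and $B^0=0$. Obtain $B^{l+1}$ from $\Psi(B^l)$ by setting to zero the entries of absolute value at most $\tau_{l+1}$. Let $\hat B$ be the first iterate with $\tau_l=\tau$. The estimator of $B$ is $\hat\Psi=\Psi(\hat B)$, and $\hat G=\diag(\hat g_i)$ denotes the scales from this last evaluation.

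\subsection{Variance correction}

The two scans of a subject are dependent, so we estimate the variance from subject-level contributions. For $k$ in the main sample, put
\[
\hat\xi_k(a,b)=u_a^\T S_{1,k}(\hat G^{-1}v_b-\hat Be_b)-(\hat Gu_a+\hat B^\T e_a)^\T S_{2,k}v_b ,
\]
\begin{equation}\label{psi}
\hat\psi_{k,ij}=\hat\xi_k(i,j)-\frac{v_{j,i}}{v_{i,i}+u_{i,i}\hat g_i^2}\,\hat\xi_k(i,i)-\frac{u_{i,j}\hat g_j^2}{v_{j,j}+u_{j,j}\hat g_j^2}\,\hat\xi_k(j,j).
\end{equation}
The last two terms account for the estimation of $g_i$ and $g_j$. Let $\hat\sigma_{ij}^2$ be the sample variance of $\hat\psi_{k,ij}$ over $k$, with divisor $n'$. The test statistic is
\[
W_{ij}=\sqrt{n'}\,\hat\Psi_{ij}/\hat\sigma_{ij}.
\]
If any quantity above is undefined, no hypothesis is rejected.

\subsection{Multiple testing}

We apply the procedure of Benjamini and Yekutieli (2001) to the $p$-values $2\{1-\Phi(|W_{ij}|)\}$. Let $\ell=p(p-1)/2$ and $t_r=\alpha r/(\ell\sum_{j\le\ell}1/j)$. Let $\hat r$ be the largest $r$ for which at least $r$ of the $p$-values are at most $t_r$, and reject those $\hat r$ hypotheses. Report the sign of $W_{ij}$ as the direction of the change. We count a discovery as false if its hypothesis is true or its direction is wrong. The whole procedure runs in polynomial time.

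\section{Theory}

\subsection{False discovery control and power}

Limits are taken as $N,p\to\infty$, with $\kappa$ and $\alpha$ fixed. Condition (A1) bounds the eigenvalues. Condition (A2) requires $L^3=o(n)$ and $(s+d^2)L^9=o(N)$. Neither restricts the number of edges in either network.

\begin{theorem}\label{thm:test}
Suppose (A1) and (A2) hold. The following statements are uniform over the laws satisfying them.
\begin{enumerate}[(i)]
\item There are variables $Z_{ij}$ such that
\[
\max_{i<j}\big|\sqrt{n'}(\hat\Psi_{ij}-B_{ij})/\hat\sigma_{ij}-Z_{ij}\big|=o_p(L^{-1/2}).
\]
For each fixed $K$, $\mathrm{pr}(|Z_{ij}|\ge x)=2\{1-\Phi(x)\}\{1+o(1)\}$ uniformly in $i<j$ and $0\le x\le K\sqrt L$.
\item The procedure of Section 2.4 has $\mathrm{FDR}\le\alpha+o(1)$.
\item There is a constant $C$ such that, with probability tending to one, every edge with $|\rho_{2,ij}-\rho_{1,ij}|\ge C(L/N)^{1/2}$ is discovered with the correct direction.
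\end{enumerate}
\end{theorem}

The theorem places no condition on the sizes of the other changes, and needs no minimum number of signals. The next proposition shows that its rate is optimal when $N$ is at most a power of $p$. It also shows that the guarantee cannot be obtained by estimating the two networks separately.

\begin{proposition}\label{prop:opt}
Let $\kappa\ge2$, and consider laws satisfying (A1) with $s=d=1$.
\begin{enumerate}[(i)]
\item Suppose $\log p\le N$. Any procedure with $\mathrm{FDR}\le\alpha+o(1)$ finds some change of size $\{\log p/(4N)\}^{1/2}$ with probability at most $\alpha+o(1)$.
\item Suppose $N^2=o(p)$. Then $\rho_{1,12}$ has no uniformly consistent estimator, even if it is known that $R_1=R_2$.
\end{enumerate}
\end{proposition}

For $p=N^3$, for instance, equality of two partial correlations can be tested at the parametric rate although neither can be estimated.

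\subsection{Statistical and computational limits}

We next ask what happens when $s$ exceeds $N$. Let $\mathcal C(s,\theta)$ be the class of laws satisfying (A1) in which between $s/2$ and $s$ partial correlations change, each by at least $\theta$ in absolute value. We consider the weakest goal, that of distinguishing $\mathcal C(s,\theta)$ from the global null $R_1=R_2$.

For precision matrices this problem is easy at every $s$. Suppose $\Delta=\Omega_2-\Omega_1$ is nonzero, and that all its nonzero entries are at least $\theta$ in absolute value. Then
\[
\langle\Delta,\Sigma_1-\Sigma_2\rangle=\tr(\Delta\Sigma_1\Delta\Sigma_2)\ge\kappa^{-2}\theta\sum_{i,j}|\Delta_{ij}| .
\]
Some covariance thus changes by $\theta/\kappa^2$, and $N$ of order $\log p$ suffices. Partial correlations behave differently.

\begin{theorem}\label{thm:lower}
There are absolute constants $\kappa_0$ and $C$ with the following property. Suppose $\kappa\ge\kappa_0$, $s\to\infty$ and $p/s^2\to\infty$. Then there are a law $Q$ of the sample with $\Sigma_1=\Sigma_2=\Sigma_0$, and a mixture $P$ of laws in $\mathcal C(s,1/115)$ with $d=1$, such that the following hold.
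\begin{enumerate}[(i)]
\item Every component of $P$ has $\|\Sigma_t-\Sigma_0\|_{\max}\le C(\log s/s)^{1/2}$ for $t=1,2$.
\item If $D^2N\log s=o(s)$, then uniformly over polynomials $f$ of the data of degree at most $D$,
\[
|\EE_Pf-\EE_Qf|=o\{(\mathrm{var}_Qf)^{1/2}\}.
\]
\item If $N^2=o(s)$, the total variation distance between $P$ and $Q$ tends to zero.
\end{enumerate}
Under $Q$ and under each component of $P$, the two scans are independent and have independent columns.
\end{theorem}

Part (i) is a Simpson's paradox. A matching of partial correlations changes by a constant, no other partial correlation changes, and yet every covariance and correlation is almost unchanged. Part (ii) is a lower bound in the low-degree model (Kunisky, Wein and Bandeira, 2019). For $s\ge N^{1+\epsilon}$ it rules out degrees up to a power of $N$. It is the usual form of evidence that no polynomial-time test exists, and is not an unconditional bound on running time.

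The next theorem shows that the obstacle in (ii) is computational, and that the exponent in (iii) is sharp.

\begin{theorem}\label{thm:search}
Suppose (A1) holds, $n\ge4$, $\theta>0$ is fixed, and $s\to\infty$.
\begin{enumerate}[(i)]
\item If $sL^2=o(N^2)$, there is a test whose error probabilities tend to zero uniformly over the global null and over $\mathcal C(s,\theta)$.
\item If $s^3L^4=o(N^4)$, there is a procedure whose false discovery proportion and proportion of missed changes both tend to zero in probability, uniformly over $\mathcal C(s,\theta)$.
\end{enumerate}
\end{theorem}

Both procedures use exhaustive search, with $s$ and $\theta$ given. Suppose $p$ is polynomial in $N$ and $p\gg s^2$. For $d=1$, Theorems \ref{thm:test}--\ref{thm:search} then place the low-degree threshold for detection at $s=N^{1+o(1)}$, and the statistical threshold at $s=N^{2+o(1)}$.

Some questions remain open. We do not know whether the changes can be located when $N^{4/3}\ll s\ll N^2$. The requirement $d^2\ll N$ has the order of the one-sample barrier of Ren and others (2015), but we have not proved it necessary here. The logarithmic factors are not optimized. Finally, our variance correction needs $n\gg L^3$ subjects, whereas the Kronecker assumption of Ye, Xia and Li (2019) allows $n$ to be fixed.

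\appendix
\begin{center}{\Large Appendix}\end{center}

\section{Regularity conditions}

\begin{enumerate}[({A}1)]
\item The covariance matrix of $(\mathrm{vec}\,X_k^{(1)},\mathrm{vec}\,X_k^{(2)})$ has all its eigenvalues in $[1/\kappa,\kappa]$.
\item $L^3=o(n)$ and $(s+d^2)L^9=o(N)$.
\end{enumerate}
Under (A1), the eigenvalues of $\Sigma_t$ and the scales $g_i$ lie in $[1/\kappa,\kappa]$. Also $\|B\|_{\max}\le2\kappa$, $\|B\|_{\op}\le2\kappa^2$ and $|B_{ij}|\ge|\rho_{2,ij}-\rho_{1,ij}|/\kappa$. The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on $\kappa$, $\alpha$ and, where it appears, $\theta$. We write $\langle A,A'\rangle=\tr(A^\T A')$. Put
\[
\lambda=(L/N)^{1/2},\qquad \mu=(2J+2)\nu,\qquad \zeta=\mu(d+\sqrt s),\qquad \rem(\varepsilon)=\lambda^2/\nu+\zeta(\lambda+\varepsilon).
\]
Condition (A2) gives
\begin{equation}\label{rates}
\zeta=o(L^{-3/2}),\qquad \rem(2\tau)=o\{(NL)^{-1/2}\},\qquad \lambda/\nu+d\tau=o(1/L).
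\end{equation}

\section{Technical lemmas}

The first lemma is the Hanson--Wright inequality (Rudelson and Vershynin, 2013), applied to $I\otimes A$ and a normal vector with covariance at most $\kappa I$.

\begin{lemma}\label{lem:hw}
Suppose (A1) holds. Let $E$ be the average of $S_{t,k}-\Sigma_t$ over $n_0$ subjects, and let $A$ be fixed. With probability at least $1-2e^{-x}$,
\[
|\langle A,E\rangle|\lesssim\|A\|_F\{x/(n_0q)\}^{1/2}+\|A\|_{\op}\,x/(n_0q).
\]
\end{lemma}

Until Section \ref{sec:p2} we assume (A1) and (A2). We apply Lemma \ref{lem:hw} to polynomially many matrices in $pN$, with $x$ a large multiple of $L$. All the resulting bounds hold together on an event $\cE$ whose probability tends to one.

\begin{lemma}\label{lem:weights}
On $\cE$, for every $i$,
\[
\|\Sigma_1u_i-e_i\|_\infty\le\mu,\qquad \|u_i\|_2\le\kappa,\qquad \|u_i\|_1\lesssim1/\nu,\qquad u_{i,i}\ge1/(4\kappa).
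\]
The same bounds hold for $v_i$, with $\Sigma_2$ in place of $\Sigma_1$.
\end{lemma}

\begin{proof}
Put $z^l=e_i-\Sigma_1u^l$, $w^l=\kappa(u^{l+1}-u^l)$ and $b_l=\|\mathrm{soft}\{z^l,(2l+1)\nu\}\|_2$. Then $b_l$ is the Euclidean distance from $z^l$ to the cube of radius $(2l+1)\nu$.

Suppose $\|u^l\|_2\le\kappa$. Batch $l$ is independent of $u^l$, so
\[
\|(\hat\Sigma_1^{(l)}-\Sigma_1)u^l\|_\infty\lesssim(L^2J/N)^{1/2}=o(\nu).
\]
It follows that each nonzero $w^l_a$ has the sign of $z_a^l$, and that
\[
|w_a^l|\le\{|z^l_a|-(2l+1)\nu\}_+,\qquad \|z^l-w^l\|_\infty\le(2l+3)\nu .
\]
Since $z^{l+1}=(z^l-w^l)+(I-\Sigma_1/\kappa)w^l$, we get $b_{l+1}\le(1-\kappa^{-2})\|w^l\|_2\le(1-\kappa^{-2})b_l$. As $b_0\le1$, this gives $\|u^{l+1}\|_2\le\kappa^{-1}\sum_{j\le l}b_j\le\kappa$ and closes the induction. Also $b_J\le1/N\le\nu$, which proves the first bound.

The vector $w^l$ is supported where $|z_a^l|>\nu$. Hence $\|w^l\|_1\le\|w^l\|_2\|z^l\|_2/\nu\lesssim b_l/\nu$, and summing over $l$ gives the third bound.

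Finally, $\langle w^l,z^l\rangle\ge\|w^l\|_2^2$. Step $l$ therefore lowers $u^\T\Sigma_1u/2-e_i^\T u$ by at least $\|w^l\|_2^2/(2\kappa)$. This function starts at zero and $w^0=(1-2\nu)e_i$, so the last bound follows.
\end{proof}

We now condition on the weights. Let $E_t$, $E_t'$ and $E_t''$ be $\hat\Sigma_t$, $\hat\Sigma_t'$ and $\hat\Sigma_t''$ minus $\Sigma_t$. Their entries are $O(\lambda)$ on $\cE$. By \eqref{identity},
\begin{equation}\label{noise}
\hat\cM(B,G)=E_1(G^{-1}-B\Sigma_2)-(G+\Sigma_1B)E_2-\tfrac12(E_1'BE_2''+E_1''BE_2').
\end{equation}

\begin{lemma}\label{lem:noise}
For polynomially many fixed matrices $T$, on $\cE$,
\[
|\langle T,E_1'BE_2''\rangle|+|\langle T,E_1''BE_2'\rangle|\lesssim\lambda^2\sqrt s\,\|T\|_F,\qquad |\langle T,\hat\cM(B,G)\rangle|\lesssim\lambda\|T\|_F .
\]
\end{lemma}

\begin{proof}
Conditionally on the second half of the main sample, Lemma \ref{lem:hw} gives $|\langle T,E_1'BE_2''\rangle|\lesssim\lambda\|TE_2''B^\T\|_F$. By the same lemma, entry $(a,b)$ of $TE_2''B^\T$ is $O(\lambda\|T_{a\cdot}\|_2\|B_{b\cdot}\|_2)$. Since $\|B\|_F\lesssim\sqrt s$, the first bound follows; the other product is symmetric. The linear terms of \eqref{noise} contribute $O(\lambda\|T\|_F)$, and $\lambda\sqrt s=o(1)$.
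\end{proof}

Write $\Xi_{ij}=u_i^\T\hat\cM(B,G)v_j$, so that $|\Xi_{ij}|\lesssim\lambda$. The next lemma is the key step. It shows that errors in all $p$ nuisance scales have a negligible joint effect.

\begin{lemma}\label{lem:key}
On $\cE$, the following holds for all $i,j$ and all $\tilde B$ supported in the support of $B$ with $\|\tilde B-B\|_{\max}\le\varepsilon$:
\[
H_{ij}=v_{j,i}/g_i-u_{i,j}g_j-B_{ij}-\Xi_{ij}+O\{\rem(\varepsilon)\}.
\]
\end{lemma}

\begin{proof}
Put $\delta=\tilde B-B$, $\eta=\tilde G^{-1}-G^{-1}$ and $\gamma=\tilde G-G$. Write $\eta_a$ and $\gamma_a$ for the diagonal entries. Exactly,
\begin{equation}\label{exact}
u_i^\T\hat\cM(\tilde B,\tilde G)v_j=\Xi_{ij}+(\hat\Sigma_1u_i)^\T\eta v_j-u_i^\T\gamma\,\hat\Sigma_2v_j-u_i^\T\hat\cA(\delta)v_j .
\end{equation}
By Lemmas \ref{lem:hw} and \ref{lem:weights}, the vectors $\hat\Sigma_1u_i-e_i$ and $\hat\Sigma_2v_j-e_j$ have entries $O(\mu)$. So do their half-sample versions. The matrix $\delta$ has at most $2s$ nonzero entries, and at most $d$ in any row or column. Hence
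\[
u_i^\T\hat\cA(\delta)v_j=\delta_{ij}+O(\mu d\varepsilon+\mu^2s\varepsilon)=\delta_{ij}+O(\zeta\varepsilon).
\]

The second term of \eqref{exact} equals $\eta_iv_{j,i}+\sum_ac_a\eta_a$, where $c=c^\circ+c'$ and
\[
c_a^\circ=(\Sigma_1u_i-e_i)_av_{j,a},\qquad c_a'=(E_1u_i)_av_{j,a}.
\]
Lemma \ref{lem:weights} and the Cauchy--Schwarz inequality give
\[
\|c^\circ\|_2+\|c\|_2\lesssim\mu,\qquad \|c^\circ\|_1\lesssim1,\qquad \|c'\|_1\lesssim\lambda/\nu\lesssim1 .
\]
Let $\eta^\circ$ and $\gamma^\circ$ be the values of $\eta$ and $\gamma$ when $\tilde B=B$. We bound the contributions of $\eta^\circ$ and $\eta-\eta^\circ$ separately.

The root $g$ of $a/g-bg=y$ is $b^{-1}$-Lipschitz in $y$, and $1/g$ is $a^{-1}$-Lipschitz. Since $|\hat\cM(B,G)_{aa}|\lesssim\lambda$, we have $|\gamma_a^\circ|+|\eta_a^\circ|\lesssim\lambda$. Expanding the defining equation then gives
\[
\gamma_a^\circ=\frac{\hat\cM(B,G)_{aa}}{\Sigma_{1,aa}/g_a^2+\Sigma_{2,aa}}+O(\lambda^2),\qquad \eta_a^\circ=-\gamma_a^\circ/g_a^2+O(\lambda^2).
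\]
The vector $c^\circ$ does not depend on the main sample. Lemma \ref{lem:noise} with a diagonal $T$ thus gives $|\sum_ac_a^\circ\eta_a^\circ|\lesssim\lambda\mu+\lambda^2$. Also $|\sum_ac'_a\eta_a^\circ|\lesssim\lambda^2/\nu$.

The Lipschitz property further gives $|\eta_a-\eta_a^\circ|\lesssim|\hat\cA(\delta)_{aa}|$. Expand $\hat\cA(\delta)$ around $\Sigma_1\delta\Sigma_2$. Its terms are of three kinds, and
\begin{align*}
\sum_a|c_a||(\Sigma_1\delta\Sigma_2)_{aa}|&\le\kappa^2\|c\|_2\|\delta\|_F\lesssim\mu\sqrt s\,\varepsilon,\\
\sum_a|c_a||(E_1'\delta\Sigma_2)_{aa}|&\lesssim\lambda\sum_{b,e}|\delta_{be}|\sum_a|c_a||\Sigma_{2,ea}|\lesssim\lambda\mu s\varepsilon,\\
\sum_a|c_a||(E_1'\delta E_2'')_{aa}|&\lesssim\|c\|_1\lambda^2s\varepsilon\lesssim\lambda^2s\varepsilon .
\end{align*}
The other terms are bounded in the same way, and all are $O(\zeta\varepsilon)$.

The second term of \eqref{exact} is therefore $\eta_iv_{j,i}+O\{\rem(\varepsilon)\}$. By the same argument, $u_i^\T\gamma\hat\Sigma_2v_j=u_{i,j}\gamma_j+O\{\rem(\varepsilon)\}$. Substituting into the definition of $H_{ij}$ proves the lemma.
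\end{proof}

We also use the moderate deviation theorem of Jing, Shao and Wang (2003, Theorem 2.3). Let $Y_1,\ldots,Y_n$ be independent and identically distributed, with mean zero, unit variance and $\beta=\EE|Y_1|^3<\infty$. Then, for $0\le x\le n^{1/6}\beta^{-1/3}$,
\begin{equation}\label{jsw}
\frac{\mathrm{pr}\{\sum_kY_k\ge x(\sum_kY_k^2)^{1/2}\}}{1-\Phi(x)}=1+O\{(1+x)^3\beta n^{-1/2}\},
\end{equation}
with an absolute implied constant.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:test}}

\emph{The iteration.} Let $\tilde B$ be as in Lemma \ref{lem:key}, with $\varepsilon\le2\kappa$. Since $B_{ii}=0$, that lemma gives
\begin{align}
(\hat g_i-g_i)\{v_{i,i}/(g_i\hat g_i)+u_{i,i}\}&=\Xi_{ii}+O\{\rem(\varepsilon)\},\label{ghat}\\
\Psi_{ij}(\tilde B)-B_{ij}&=\Xi_{ij}+v_{j,i}(1/\hat g_i-1/g_i)-u_{i,j}(\hat g_j-g_j)+O\{\rem(\varepsilon)\}.\label{psiexp}
\end{align}
By Lemma \ref{lem:weights}, both $|\hat g_i-g_i|$ and $\|\Psi(\tilde B)-B\|_{\max}$ are $O(\lambda+\zeta\varepsilon)$.

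We claim that $B^l$ is supported in the support of $B$, and that $\|B^l-B\|_{\max}\le2\tau_l$. This holds for $l=0$. Suppose it holds for $l$. Since $\lambda=o(\tau)$, $\zeta=o(1)$ and $\tau_l\le2\tau_{l+1}$, we have $\|\Psi(B^l)-B\|_{\max}\le\tau_{l+1}$ for large $N$. Thresholding at $\tau_{l+1}$ then gives the claim for $l+1$. Consequently,
\begin{equation}\label{pilot}
\|\hat B-B\|_{\max}\le2\tau,\qquad \max_i|\hat g_i-g_i|\lesssim\lambda .
\end{equation}

\emph{Linear expansion.} Put $x_b=G^{-1}v_b-Be_b$ and $y_a=Gu_a+B^\T e_a$. Let $\xi_k(a,b)=u_a^\T S_{1,k}x_b-y_a^\T S_{2,k}v_b$. Define $\psi_{k,ij}$ by \eqref{psi}, with $\xi_k$ and $g$ in place of $\hat\xi_k$ and $\hat g$. Given the weights, these variables are independent and identically distributed in $k$.

Let $x_b^*=(G^{-1}-B\Sigma_2)v_b$. The matrix $B$ has bounded operator norm and at most $2s$ nonzero columns, so
\[
\|x_b-x_b^*\|_2=\|B(\Sigma_2v_b-e_b)\|_2\lesssim\mu\sqrt s .
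\]
Likewise $\|y_a-(G+\Sigma_1B)^\T u_a\|_2\lesssim\mu\sqrt s$. By \eqref{noise} and Lemmas \ref{lem:hw} and \ref{lem:noise}, $\Xi_{ab}$ is the centered average of $\xi_k(a,b)$ up to an error $O(\lambda\zeta)$. Solve \eqref{ghat} to first order and substitute into \eqref{psiexp}. With \eqref{rates}, this gives, uniformly in $i<j$,
\begin{equation}\label{linear}
\hat\Psi_{ij}-B_{ij}=\frac1{n'}\sum_k(\psi_{k,ij}-\EE\psi_{k,ij})+o\{(NL)^{-1/2}\}.
\end{equation}

\emph{The variance is of order $1/q$.} Write $\psi_{k,ij}=\langle P_1,S_{1,k}\rangle+\langle P_2,S_{2,k}\rangle$, where $P_1$ and $P_2$ are symmetric and have bounded Frobenius norm. By (A1), its variance is of order $(\|P_1\|_F^2+\|P_2\|_F^2)/q$. It remains to bound $\|P_1\|_F$ from below.

Let $T_0=\Sigma_1(e_ie_j^\T+e_je_i^\T)\Sigma_1$. By \eqref{identity}, $\Sigma_1x_b^*=G\Sigma_2v_b$. Hence
\[
u_a^\T T_0x_b^*=(\Sigma_1u_a)_i(G\Sigma_2v_b)_j+(\Sigma_1u_a)_j(G\Sigma_2v_b)_i .
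\]
This is $g_j+O(\mu)$ for $(a,b)=(i,j)$, and $O(\mu)$ for $(a,b)=(i,i)$ or $(j,j)$. Therefore $\langle P_1,T_0\rangle=g_j+o(1)$. Since $\|T_0\|_F\lesssim1$, we get $\|P_1\|_F\gtrsim1$.

\emph{Studentization.} A standardized quadratic form in normal variables has exponential tails with absolute constants. Truncate it at a multiple of $L$ and apply Bernstein's inequality, using $L^3=o(n)$. For polynomially many such forms, we may then include two further facts in $\cE$. Their sample means are $O\{(L/n)^{1/2}\}$, and their sample second moments lie in $[1/2,2]$.

In particular, the sample standard deviation of $\psi_{k,ij}$ is of order $q^{-1/2}$. Those of $u_a^\T S_{1,k}e_c$, $e_c^\T S_{2,k}v_b$ and $\xi_k(a,b)$ are $O(q^{-1/2})$. By \eqref{pilot}, replacing $(B,G)$ with $(\hat B,\hat G)$ changes $x_b$ and $y_a$ by $O(\lambda/\nu+d\tau)=o(1/L)$ in $\ell_1$ norm. It changes the coefficients in \eqref{psi} by $O(\lambda)$. The sample standard deviation is a seminorm, and $L/n=o(1/L)$. Thus
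\[
n'\hat\sigma_{ij}^2=\{1+o(1/L)\}\sum_k(\psi_{k,ij}-\EE\psi_{k,ij})^2 .
\]
Let $Z_{ij}$ be the self-normalized sum of the variables $\psi_{k,ij}-\EE\psi_{k,ij}$. On $\cE$ we have $|Z_{ij}|\lesssim\sqrt L$, so \eqref{linear} gives the approximation in (i). The tail statement follows from \eqref{jsw}, applied conditionally on the weights. If the weights violate Lemma \ref{lem:weights}, take the $Z_{ij}$ to be auxiliary standard normal variables.

\emph{False discovery rate.} Let $P^*_{ij}$ be the two-sided normal $p$-value of $\sqrt{n'}(\hat\Psi_{ij}-B_{ij})/\hat\sigma_{ij}$. The normal quantiles corresponding to $t_1,\ldots,t_\ell$ are $O(\sqrt L)$. By (i), uniformly in $i$, $j$ and $r$,
\[
\mathrm{pr}(\cE,\ P^*_{ij}\le t_r)\le\{1+o(1)\}t_r .
\]
A false discovery, whether of a true null or of a wrong direction, has $P^*_{ij}\le t_{\hat r}$. So the false discovery proportion is at most
\[
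\sum_{i<j}\Big\{\sum_{r<\ell}\frac{I(P^*_{ij}\le t_r)}{r(r+1)}+\frac{I(P^*_{ij}\le t_\ell)}{\ell}\Big\}.
\]
On $\cE$ this has expectation at most $\{1+o(1)\}\ell t_1\sum_{r\le\ell}1/r=\alpha+o(1)$. This proves (ii).

\emph{Power.} On $\cE$ we have $|\hat\Psi_{ij}-B_{ij}|\lesssim\lambda$ and $\hat\sigma_{ij}\lesssim q^{-1/2}$. If $|B_{ij}|$ exceeds a large multiple of $\lambda$, then $W_{ij}$ has the sign of $B_{ij}$ and its $p$-value is below $t_1$. This proves (iii).\qed

\subsection{Proof of Proposition \ref{prop:opt}}\label{sec:p2}

Take independent scans with independent columns. Let $\phi_A$ be the density of $N(0,I+A)$. For symmetric $A$ and $A'$ of operator norm below one,
\begin{equation}\label{chi}
\int\phi_A\phi_{A'}/\phi_0=\det(I-AA')^{-1/2}.
\end{equation}

For (i), let $\Sigma_1=I$ and $\Sigma_2=I+\theta(e_ie_j^\T+e_je_i^\T)$, with $\theta^2=\log p/(4N)$. Choose $\{i,j\}$ uniformly among $\lfloor p/2\rfloor$ disjoint pairs. By \eqref{chi}, the $\chi^2$ divergence of this mixture from the null $\Sigma_2=I$ is at most $(1-\theta^2)^{-N}/\lfloor p/2\rfloor\le\sqrt p/\lfloor p/2\rfloor$, which tends to zero. Under that null, the FDR is the probability of any rejection. This proves (i).

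For (ii), let $\Sigma_1=\Sigma_2=I+(ev^\T+ve^\T)/2$. Here $e=(e_1+e_2)/\sqrt2$, and $v$ has independent entries $\pm(p-2)^{-1/2}$ on the other coordinates. Then $\rho_{1,12}=1/7$, whereas $\rho_{1,12}=0$ under the identity. By \eqref{chi}, the $\chi^2$ divergence is $\EE(1-\langle v,v'\rangle/4)^{-2N}-1$, with $v'$ an independent copy of $v$. This tends to zero, because $\langle v,v'\rangle$ is bounded by one and is sub-Gaussian with variance $1/(p-2)$.\qed

\subsection{Proof of Theorem \ref{thm:lower}}

\emph{The construction.} Let $h=347860/5917\approx58.79$. Let $a>b>0$ satisfy $a+b=2h$ and $ab=400$, so that $a<115$. Put
\[
A_1=\begin{pmatrix}a&-18\\-18&b\end{pmatrix},\quad
A_2=\begin{pmatrix}b&-18\\-18&a\end{pmatrix},\quad
A_3=\begin{pmatrix}20&-17\\-17&20\end{pmatrix},\quad
\Delta=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},
\]
and $(\pi_1,\pi_2,\pi_3)=(1/4,1/4,1/2)$. The matrices $A_l$ have determinants $76,76,111$. The matrices $A_l+\Delta$ have determinants $39,39,76$. All six are positive definite.

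Each of $C_0=\sum_l\pi_lA_l^{-1}$ and $\sum_l\pi_l(A_l+\Delta)^{-1}$ has two equal diagonal entries. Their correlations are
\[
\frac{18/76+17/111}{h/76+20/111}=\frac{3290}{111h+1520}\qquad\text{and}\qquad
\frac{19/39+18/76}{h/39+20/76}=\frac{2146}{76h+780}.
\]
These agree because $11834h=695720$. Hence $\sum_l\pi_l(A_l+\Delta)^{-1}=cC_0$ for a constant $c>0$.

Group the regions into $M=\lfloor p/2\rfloor$ pairs; a leftover region is independent noise. Under $Q$, the pairs are independent with covariance $C_0$ in both scans.

Under $P$, choose $m=4\lfloor s/4\rfloor$ pairs uniformly at random, and leave the others as under $Q$. Draw $O$ from Haar measure on the orthogonal group of order $m$. Let $\Pi_1,\Pi_2,\Pi_3$ project onto the spans of disjoint sets of $\pi_1m,\pi_2m,\pi_3m$ columns of $O$. On the chosen pairs, set
\[
\Sigma_1=\sum_l\Pi_l\otimes A_l^{-1},\qquad \Sigma_2=c^{-1}\sum_l\Pi_l\otimes(A_l+\Delta)^{-1}.
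\]
On that block, $\Omega_2=c(\Omega_1+I\otimes\Delta)$. The factor $c$ does not affect partial correlations, and $\Delta$ has zero diagonal. So exactly the $m$ within-pair partial correlations change. The diagonal of $\Omega_1$ on the block is at most $a$, so each changes by at least $1/a>1/115$. All spectra lie between absolute positive constants.

Each entry of $\Pi_l-\pi_lI$ has mean zero and is a Lipschitz function of $O$. By concentration of Haar measure (Meckes, 2019, Chapter 5), all these entries are $O\{(\log m/m)^{1/2}\}$ with probability tending to one. We condition $O$ on this event. The choice of $h$ then gives (i).

\emph{Proof of (ii).} We use an overlap calculation of the kind familiar from sparse principal component analysis (Ding and others, 2024). Multiply each pair by $C_0^{-1/2}$. The data become standard normal under $Q$. Under a component of $P$, scan $t$ has covariance $I+F_t$. The matrix $F_t$ is supported on the chosen pairs, and its entries are at most $\beta=O\{(\log m/m)^{1/2}\}$ in absolute value.

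Let $\{h_\omega\}$ be the orthonormal Hermite basis under $Q$. The supremum of $(\EE_Pf-\EE_Qf)^2/\mathrm{var}_Qf$ over degrees at most $D$ is $\sum_{1\le|\omega|\le D}(\EE_Ph_\omega)^2$. Only even degrees contribute. Let $F_t'$ come from an independent draw of the component. The sum over $|\omega|=2j$ is then the expected coefficient of $z^j$ in
\[
\prod_{t=1}^2\det(I-zF_tF_t')^{-N/2}=\exp\Big[\frac N2\sum_{t=1}^2\sum_{i\ge1}\frac{z^i}{i}\tr\{(F_tF_t')^i\}\Big].
\]
Indeed, for small matrices this follows from \eqref{chi} and Parseval's identity, and the coefficients on both sides are polynomials in the matrices.

Suppose the two draws share $k$ pairs. The traces involve only those pairs, so $|\tr\{(F_tF_t')^i\}|\le(4k^2\beta^2)^i$. The coefficient of $z^j$ is thus at most that in $(1-4k^2\beta^2z)^{-N}$, and so at most $(4Nk^2\beta^2)^j$. The overlap is hypergeometric, and
\begin{equation}\label{overlap}
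\EE\{k(k-1)\cdots(k-i+1)\}\le(m^2/M)^i .
\end{equation}
Since $m^2\le M$, its moments are at most those of a Poisson variable with mean one. Hence $\EE k^{2j}\le(2j)^{2j}\le D^{2j}$ for $2j\le D$. The supremum is at most $\sum_{j\ge1}(4N\beta^2D^2)^j=o(1)$.

\emph{Proof of (iii).} We may drop the conditioning on $O$, at a cost of $o(1)$ in total variation. Put $r=4N$, so that $r^2=o(m)$. Arrange the transformed data as an $M\times r$ matrix, with one row per pair of regions. Under $Q$ the rows are independent $N(0,I_r)$.

Under $P$ the chosen rows form the matrix $OZ_0$. The rows of $Z_0$ are independent, and $\pi_lm$ of them are $N(0,K_l)$. The $K_l$ have spectra between absolute positive constants, and $\sum_l\pi_lK_l=I_r$ by the choice of $h$.

Both laws of this $m\times r$ block are invariant under left rotations. They therefore have the same conditional law given the Gram matrix $\Gamma$. Their likelihood ratio is $f(\Gamma)/w_m(\Gamma)$. Here $f$ is the density of $Z_0^\T Z_0$, and $w_j$ is the standard Wishart density of order $r$ with $j$ degrees of freedom.

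Let $\mathcal G=\{\|\Gamma-mI\|_F\le Kr\sqrt m\}$. For a large constant $K$, the usual operator norm bound for sample covariance matrices shows that $\mathcal G$ has probability tending to one under $f$. Stirling's formula gives, for $m/2\le j\le m$,
\[
\log\sup w_j=-\tfrac14r(r+1)\log m+O(r^2),
\]
and the same expression for $\log w_m(mI)$. A second-order expansion of $\log\det$ extends it to $\log w_m(\Gamma)$ for all $\Gamma\in\mathcal G$. Moreover, $f$ is a convolution of three Wishart densities, so $f\le\det(K_3)^{-(r+1)/2}\sup w_{m/2}$. Consequently, for $\Gamma\in\mathcal G$ and $m/2\le j\le m$,
\begin{equation}\label{wish}
f(\Gamma)/w_m(\Gamma)\le e^{Cr^2},\qquad \sup w_j/w_m(\Gamma)\le e^{Cr^2}.
\end{equation}

Put $\Lambda=I(\mathcal G)f(\Gamma)/w_m(\Gamma)$, and let $\Lambda_k$ be its conditional expectation under $Q$ given the first $k$ rows of the block. We claim that, for a constant $C'$,
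\begin{equation}\label{marg}
\EE_Q\Lambda_k^2\le e^{C'k},\qquad 0\le k\le m .
\end{equation}
This is clear for $k=0$, and follows from \eqref{wish} for $k>r^2$.

Let $1\le k\le r^2$, and let $Y_j$ be the Gram matrix of the first $j$ rows. Given $\Gamma$, the first $k$ rows have density $\ell_\Gamma=w_{m-k}(\Gamma-Y_k)/w_m(\Gamma)$ with respect to $Q$. Also $\Lambda_k=\int_{\mathcal G}\ell_\Gamma f(\Gamma)\,d\Gamma$. By Jensen's inequality it suffices to bound $\EE_Q\ell_\Gamma^2$ for each fixed $\Gamma\in\mathcal G$.

Consider the event that $\|Y_j-jI\|_F\le K'r^2$ for all $j\le k$. Apply Bernstein's inequality on a net of the unit Frobenius sphere, of cardinality at most $9^{r^2}$. For large $K'$, the event fails with $Q$-probability at most $e^{-2Cr^2}$. By \eqref{wish}, its complement contributes at most one to $\EE_Q\ell_\Gamma^2$.

On the event, factor $\ell_\Gamma$ into $k$ conditional density ratios. Given $\Gamma$ and the first $j$ rows, the next row is $(\Gamma-Y_j)^{1/2}y$. Here $y$ consists of $r$ coordinates of a uniform unit vector in $\mathbb R^{m-j}$. We use the classical comparison of this law with a normal one (Diaconis, Eaton and Lauritzen, 1992). With $m_j=m-j-r-2$, the density of $y$ is
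\[
c_j(1-\|y\|^2)_+^{m_j/2},\qquad c_j\le\{(m-j)/(2\pi)\}^{r/2}.
\]
It is therefore at most $\exp\{O(r^2/m)\}$ times the $N(0,I/m_j)$ density. Furthermore,
\[
\|(\Gamma-Y_j)/m_j-I\|_F\lesssim(r\sqrt m+r^2)/m=o(1).
\]
By \eqref{chi}, each conditional ratio has conditional second moment at most $2$ under $Q$. Integrating out the rows from last to first gives $\EE_Q\ell_\Gamma^2\le2^k+1$. This proves \eqref{marg}.

Let $\bar\Lambda$ be the average of $\Lambda$ over all choices of the $m$ rows. Then $\bar\Lambda\le dP/dQ$ and $\EE_Q\bar\Lambda\to1$. By \eqref{overlap} and \eqref{marg}, with $k$ the overlap of two independent choices,
\[
\EE_Q\bar\Lambda^2\le\EE e^{C'k}\le\exp(e^{C'}m^2/M)\to1 .
\]
Hence $\bar\Lambda\to1$ in $L^1(Q)$, which proves (iii).\qed

\subsection{Proof of Theorem \ref{thm:search}}

\emph{The procedures.} Split the subjects into four equal groups, discarding at most three. They give four independent sample covariance matrices $\hat\Sigma_t^a$, for $t,a\in\{1,2\}$. A \emph{candidate} is a triple $(U,\tilde B,\tilde G)$ with the following properties.
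\begin{itemize}
\item $U$ is a set of at most $4s$ regions.
\item $\tilde B$ is supported in $U\times U$ and has zero diagonal. It has at most $2s$ nonzero entries, involving at most $2s$ regions, and $\|\tilde B\|_{\op}\le3\kappa^2$.
\item $\tilde G$ is diagonal on $U$, with entries in $[1/(2\kappa),2\kappa]$.
\item All entries of $\tilde B$ and $\tilde G$ are multiples of $N^{-3}$.
\end{itemize}
There are $e^{O(sL)}$ candidates. Restrict all matrices to $U\times U$, and put
\[
\cM^a=\hat\Sigma_1^a\tilde G^{-1}-\tilde G\hat\Sigma_2^a-\hat\Sigma_1^a\tilde B\hat\Sigma_2^a,\qquad
\mathcal L(\tilde B)=\max_U\min_{\tilde G}\langle\cM^1,\cM^2\rangle .
\]
The maximum and minimum run over the candidates that contain $\tilde B$. Let $\cM=\EE\cM^a$. The inner product is unbiased for $\|\cM\|_F^2$, in the manner of Li and Chen (2012). Put
\[
\varphi=\max(1,sL/N),\qquad \epsilon_0=\varphi\sqrt s+\varphi^2,\qquad \epsilon_1=\varphi^2\sqrt s+\varphi^4 .
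\]
The hypotheses of (i) and (ii) give $\epsilon_0=o(s)$ and $\epsilon_1=o(s)$, respectively. The test in (i) rejects when $\mathcal L(0)>(s\epsilon_0)^{1/2}$. The procedure in (ii) finds a minimizer $\check B$ of $\mathcal L$, and selects the edges $i<j$ with $|\check B_{ij}|\ge\theta/(2\kappa)$.

\emph{Uniform deviations.} Let $E$ be any of the four matrices $\hat\Sigma_t^a-\Sigma_t$, restricted to $U$. Let $A$ be independent of $E$. With probability $1-e^{-CsL}$, for any given constant $C$,
\begin{equation}\label{three}
|\langle E,A\rangle|+\|EA\|_F+\|AE\|_F\lesssim\sqrt\varphi\|A\|_F+\varphi\|A\|_{\op},\qquad \|E\|_{\op}\lesssim\varphi .
\end{equation}
The bound on the inner product is Lemma \ref{lem:hw}. The operator norm bound follows from it by a net on the unit sphere of $\mathbb R^U$. For the products, use $\|\hat\Sigma A\|_F^2\le\|\hat\Sigma\|_{\op}\langle\hat\Sigma,AA^\T\rangle$, and apply Lemma \ref{lem:hw} to $AA^\T$.

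Now write
\[
\cM^a-\cM=E_1^a(\tilde G^{-1}-\tilde B\Sigma_2)-(\tilde G+\Sigma_1\tilde B)E_2^a-E_1^a\tilde BE_2^a .
\]
The deterministic factors have operator norm $O(1)$ and Frobenius norm $O(\sqrt s)$, and so does $\cM$. Apply \eqref{three} to one independent factor at a time. For $A$ independent of $\cM^a$, this gives
\begin{gather*}
\|\cM^a\|_{\op}\lesssim\varphi^2,\qquad \|\cM^a\|_F\lesssim\varphi\sqrt s+\varphi^2,\\
|\langle\cM^a-\cM,A\rangle|\lesssim\varphi\|A\|_F+\varphi^2\|A\|_{\op}.
\end{gather*}
Take $(a,A)=(1,\cM^2)$ and $(a,A)=(2,\cM)$, and use a union bound. With probability tending to one, every candidate satisfies
\begin{equation}\label{unif}
\big|\langle\cM^1,\cM^2\rangle-\|\cM\|_F^2\big|\lesssim\epsilon_1 .
\end{equation}
When $\tilde B=0$ the product term is absent. The three bounds above then hold with $\sqrt\varphi$ in place of $\varphi$, and \eqref{unif} holds with $\epsilon_0$ in place of $\epsilon_1$.

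\emph{Identification.} Suppose $U$ contains every region at which an edge changes. Let $\Theta_t$ be the inverse of the $U\times U$ block of $\Sigma_t$. Restricting \eqref{identity} to $U$ gives $B=G^{-1}\Theta_2-\Theta_1G$. Hence
\[
\Theta_1\cM\Theta_2=(\tilde G^{-1}-G^{-1})\Theta_2-\Theta_1(\tilde G-G)-(\tilde B-B).
\]
Its $i$th diagonal entry is $-(\tilde g_i-g_i)\{\Theta_{2,ii}/(g_i\tilde g_i)+\Theta_{1,ii}\}$. So $\|\tilde G-G\|_F\lesssim\|\cM\|_F$, and then
\begin{equation}\label{ident}
\|\tilde B-B\|_F\lesssim\|\cM\|_F .
\end{equation}

\emph{Conclusion.} Round $B$ toward zero to the grid, and round $G$ to the grid. By \eqref{identity} and $s\le N^2$, the rounded values give $\|\cM\|_F=o(1)$ on every admissible $U$.

Under the global null, it follows that $\mathcal L(0)\lesssim\epsilon_0$. Under $\mathcal C(s,\theta)$, \eqref{ident} with $\tilde B=0$ gives $\mathcal L(0)\ge c\|B\|_F^2-O(\epsilon_0)\gtrsim s$. This proves (i).

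For (ii), the rounded matrix $B$ has loss $O(\epsilon_1)$, and hence so does $\check B$. Take $U$ to be the union of the regions involved in $B$ and in $\check B$. Then \eqref{unif} and \eqref{ident} give $\|\check B-B\|_F^2\lesssim\epsilon_1=o(s)$. Each false discovery and each missed change contributes at least $\theta^2/(4\kappa^2)$ to this sum. There are thus $o(s)$ errors, against at least $s/2$ true changes.\qed

\end{document}
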